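# A short proof that the integrals of motion of deformed W-algebras commute

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Feigin, Kojima, Shiraishi and Watanabe: the local integrals of motion of the deformed W-algebra of type $\widehat{sl}_N$ commute, and so do the nonlocal ones. Both statements follow from one theta function identity, valid for any quiver, whose proof needs a single residue. The same identity proves the conjecture of Jimbo and Kojima for types $E_6,E_7,E_8$.

## 1. Introduction

Feigin, Kojima, Shiraishi and Watanabe [FKSW] constructed two families of operators on the Fock modules of the deformed W-algebra of type $\widehat{sl}_N$, $N\ge2$. They are the local integrals of motion $\mathcal I_n$ and the nonlocal integrals of motion $\mathcal G_n(\vartheta)$, which depend on a theta function $\vartheta$. The definitions are recalled in §§4–5. The two main results of [FKSW], Theorems 4.2 and 5.1 there, are the following.

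**Theorem 1.** *For all $m,n\ge1$,*
$$\text{(i)}\quad[\mathcal I_m,\mathcal I_n]=0,\qquad\qquad\text{(ii)}\quad[\mathcal G_m(\vartheta_1),\mathcal G_n(\vartheta_2)]=0 .$$

### Previous proofs

In [FKSW], (i) and (ii) are reduced to two different theta identities. Details appeared in [FKSW0] for $N=2$ and in [KS] for general $N$.

The identity for (i) is due to Ruijsenaars [R]. It also follows from the Frobenius determinant [KN]. The reduction to it in [FKSW0, KS] rests on a "weak" symmetry of a long sum of fused currents and delta functions, derived from the quadratic relations of the W-algebra. See also [FJMV, Appendix A] for local integrals defined by contour integrals.

The proofs of the identity for (ii) in [FKSW0, KS] contained mistakes (see [JK1, §4.2]). The simplest complete proof I know is that of Feigin, Jimbo and Mukhin [FJM2, Appendix A]. Their identity has the same number of variables at every node of the Dynkin diagram. The induction therefore uses an iterated residue through all $N$ nodes, together with further lemmas that recover the identity from such residues. Jimbo and Kojima adapted this proof to type $D$ [JK2]. For type $E$ the method lacks enough zeros and poles, and commutativity was left as a conjecture [JK1, Conjecture 1].

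A different route [FJM1] identifies the integrals with coefficients of transfer matrices. It needs the universal $R$-matrix and the shuffle realization of quantum toroidal algebras.

### What is new

1. **One identity, one residue (§2).** We allow different numbers of variables at different nodes, so one simple residue gives the induction step. We also use the shift parameter $h$ as the complex variable. In $h$ the degree is never positive, so the proof ends as soon as the poles cancel.
2. **A direct treatment of the local integrals (§5).** We write $\mathcal I_n$ as an integral over $N$ concentric circles. Then (i) and (ii) are two cases of the same symmetrization. The quadratic relations and the weak symmetry are not needed.
3. **Type $E$.** The proof does not depend on the shape of the Dynkin diagram, so it also settles [JK1, Conjecture 1].

**Theorem 2.** *The nonlocal integrals of motion of types $E_6,E_7,E_8$ commute.*

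We use only normal ordering of exponentials and elementary complex analysis. Cancelling residues by induction goes back to [R]. The symmetrization in §3 is the shuffle product of [FO], as used in [FKSW]. Residues along geometric strings, used in §5.3, are a familiar device; see [BC, N]. The mixed relation $[\mathcal I_m,\mathcal G_n]=0$, conjectured in [FKSW] and treated in [KS], is not part of Theorem 1 and is not considered here.

## 2. The theta identity

Fix $\tau$ with $\operatorname{Im}\tau>0$ and put $L=\mathbb Z+\tau\mathbb Z$. Let $\theta$ be an odd entire function with simple zeros exactly on $L$, satisfying
$$\theta(u+1)=-\theta(u),\qquad \theta(u+\tau)=-e^{-\pi \mathrm i\tau-2\pi \mathrm iu}\theta(u).$$

Take a finite quiver, with loops allowed, and call its vertices *colours*. Let $E_{ij}$ be the number of arrows from $i$ to $j$. Fix $\gamma\in\mathbb C$ and put
$$A=E+E^{T},\qquad C=2\,\mathrm{Id}-A,\qquad B=\gamma(E-E^{T}),$$
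$$\omega_{ij}(w)=\frac{\theta(\gamma-w)^{E_{ij}}\,\theta(\gamma+w)^{E_{ji}}}{\bigl(\theta(h-w)\,\theta(h+w)\bigr)^{\delta_{ij}}}.$$
This function has two symmetries:
$$\omega_{ij}(w)=\omega_{ji}(-w),\qquad \omega_{ij}(w)\text{ is unchanged by }h\mapsto-h. \tag{1}$$

For a vector $\mu$, let $\mathcal T_\mu$ be the space of entire functions of $v=(v_i)$ such that
$$\vartheta(v+e_i)=\vartheta(v),\qquad \vartheta(v+\tau e_i)=e^{-\pi \mathrm iC_{ii}\tau-2\pi \mathrm i(Cv-\mu)_i}\,\vartheta(v). \tag{2}$$

A coloured finite set has *size* $\mathbf m=(m_i)$ if it has $m_i$ elements of colour $i$. Each element $a$ carries a variable $u_a$. In subscripts such as $\omega_{ab}$, $C_{ab}$ and $e_a$, an element stands for its colour. We write $u_I=\sum_{a\in I}u_ae_a$.

**Theorem 3.** *Suppose that*
$$C\mathbf m=C\mathbf n,\qquad B\mathbf m=B\mathbf n,\qquad \mu\cdot\mathbf m=\mu\cdot\mathbf n. \tag{3}$$
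*Let $X$ have size $\mathbf m+\mathbf n$, and let $\vartheta_1,\vartheta_2\in\mathcal T_\mu$. Then*
$$S(h)=\sum_{\substack{X=I\sqcup J\\ I\text{ of size }\mathbf m}}\vartheta_1(u_I-h\mathbf m)\,\vartheta_2(u_J+h\mathbf n)\prod_{a\in I,\ b\in J}\omega_{ab}(u_a-u_b-h)$$
*is an even function of $h$.*

**Proof.** Put $D(h)=S(h)-S(-h)$. We use induction on $|X|$, the case $X=\emptyset$ being trivial. We may assume that the differences $u_a-u_b$, $a\ne b$, are nonzero and pairwise distinct modulo $L$.

*Step 1: quasi-periodicity.* Say that $f(t)$ has *type* $kt+\lambda$, where $k\in\mathbb Z$, if
$$f(t+1)=(-1)^kf(t),\qquad f(t+\tau)=(-1)^ke^{-\pi \mathrm ik\tau-2\pi \mathrm i(kt+\lambda)}f(t).$$
Types add under multiplication. For an integer $k$, the function $\theta(kt+\lambda)$ has type $k(kt+\lambda)$. For an integer vector $\mathbf k$, the function $\vartheta(v+t\mathbf k)$ has type $\mathbf k\cdot(C(v+t\mathbf k)-\mu)$.

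With $w=u_a-u_b-h$, the types of $\omega_{ab}(w)$ in $u_a$, $u_b$ and $h$ are therefore
$$-(C_{ab}w+B_{ab}),\qquad C_{ab}w+B_{ab},\qquad C_{ab}w+B_{ab}-(C_{ab}+A_{ab})h.$$
Add these up and use (3). Whether $a\in I$ or $a\in J$, the type of a summand in $u_a$ is
$$\bigl(Cu_X-\mu-u_aC\mathbf n-B\mathbf n\bigr)_a .$$
This is independent of $I$, $J$ and $h$. So shifting $u_a$ by a period multiplies $D$ by a nonzero factor independent of $h$.

In $h$, the factors $\vartheta_1\vartheta_2$ and $\prod\omega_{ab}$ have the respective types
$$-u_I\cdot C\mathbf m+u_J\cdot C\mathbf n+\mu\cdot(\mathbf m-\mathbf n)+h(\mathbf m\cdot C\mathbf m+\mathbf n\cdot C\mathbf n),$$
$$u_I\cdot C\mathbf n-u_J\cdot C\mathbf m+\mathbf m\cdot B\mathbf n-h\,\mathbf m\cdot(2C+A)\mathbf n .$$
By (3) and the antisymmetry of $B$, their sum is $-(\mathbf m\cdot A\mathbf n)h$. This has no constant term, so $S(-h)$ and $D(h)$ have the same type.

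*Step 2: $D$ is entire.* Its poles are at most simple. They lie at points $h_0$ with $2h_0\equiv u_a-u_b \pmod L$, where $a\neq b$ have the same colour $i$. After shifting $u_a$ by a period, we may write
$$u_a=v+h_0,\qquad u_b=v-h_0 .$$

The singular terms of $S(h)$ have $a\in I$, $b\in J$. Those of $S(-h)$ have $b\in I$, $a\in J$. By (1), all of them contain the same singular factor $\omega_{ii}(u_a-u_b-h)$.

In such a term, any third element $c$ is paired with exactly one of $a,b$. At $h=h_0$ this pair contributes $\omega_{ic}(v-u_c)=\omega_{ci}(u_c-v)$, whichever side $c$ lies on. Also, $a$ and $b$ contribute $ve_i$ to the arguments of both $\vartheta_1$ and $\vartheta_2$. Hence
$$\operatorname*{Res}_{h=h_0}D=\operatorname*{Res}_{h=h_0}\omega_{ii}(u_a-u_b-h)\cdot\prod_{c\ne a,b}\omega_{ic}(v-u_c)\cdot\bigl(S'(h_0)-S'(-h_0)\bigr).$$
Here $S'$ is the sum for $X\setminus\{a,b\}$, with sizes $\mathbf m-e_i$, $\mathbf n-e_i$ and functions $\vartheta_k(\,\cdot+ve_i)\in\mathcal T_{\mu-vCe_i}$. These data satisfy (3), so the residue vanishes by induction.

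*Step 3.* By the argument principle, a nonzero entire function of type $kh+\lambda$ has exactly $k$ zeros modulo $L$. For $D$ we have $k=-\mathbf m\cdot A\mathbf n\le0$, and yet $D(0)=0$. So $D=0$. ∎

## 3. From the identity to commuting operators

### 3.1. Symmetrization

Fix $0<x<1$. Write $z=x^{2u}$ and $(y;p)=\prod_{k\ge0}(1-p^ky)$. For $\operatorname{Re}\ell>0$ put
$$[u]_\ell=x^{u^2/\ell-u}\,(x^{2u};x^{2\ell})\,(x^{2\ell-2u};x^{2\ell})\,(x^{2\ell};x^{2\ell}).$$
This equals $\theta(u/\ell)$ for a function $\theta$ as in §2, with $\tau=-\pi \mathrm i/(\ell\log x)$. From now on $\omega_{ij}$ is formed with $[\,\cdot\,]_\ell$ in place of $\theta$. Theorem 3 then applies with $\vartheta(v/\ell)$ in place of $\vartheta(v)$.

Let $\boldsymbol\delta$ be a positive integer vector with $C\boldsymbol\delta=B\boldsymbol\delta=0$ and $\mu\cdot\boldsymbol\delta=0$. Let $\Gamma$ be a finite union of circles about $0$. For each colour take a vertex operator $Y_i(z)$, defined for $z$ near $\Gamma$, and write
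$$Y_i(z)Y_j(z')=\varphi_{ij}(z,z')\,{:}Y_i(z)Y_j(z'){:}\,.$$
The contraction $\varphi_{ij}$ is a power of $z$ times a power series in $z'/z$.

Let $\zeta_{ij}(u)$ be a nonzero constant multiple of $1/\omega_{ij}(u-h)$. For an ordered coloured set $X$ of size $m\boldsymbol\delta$ and for $\vartheta\in\mathcal T_\mu$, put
$$\Psi(X)=\prod_{a<b}\zeta_{ab}(u_a-u_b)\varphi_{ab}(z_a,z_b)\ {:}\!\prod_aY_a(z_a){:}\,,\qquad 
\mathcal H_m(\vartheta)=\int_{\Gamma^X}\vartheta(u_X/\ell)\,\Psi(X).$$
Thus $\Psi(X)$ is $\prod\zeta_{ab}$ times the ordered product of the $Y_a(z_a)$. Integrals are taken in each matrix element, with measure $\prod dz_a/(2\pi \mathrm iz_a)$.

We assume, as will be the case below, that the integrand is single-valued, has total charge zero, and has scalar part homogeneous of degree $0$. Then $\mathcal H_m$ preserves each finite-dimensional graded piece of a Fock space. In particular, commutativity is an identity between finite matrices, and it survives analytic continuation in the parameters.

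**Lemma 4.** *The operators $\mathcal H_m(\vartheta)$ commute with one another if:*

* *(a) $\zeta_{ij}(u-u')\varphi_{ij}(z,z')$ is invariant under $(i,u)\leftrightarrow(j,u')$ and has no pole on $\Gamma\times\Gamma$;*
* *(b) the series $\varphi_{ij}$ converge near $\Gamma\times\Gamma$.*

**Proof.** Let $I,J$ have sizes $m\boldsymbol\delta,n\boldsymbol\delta$, and put $X=I\sqcup J$. By (a), $\Psi(X)$ does not depend on the order of $X$. Summing over intermediate states in $\Psi(I)\Psi(J)$ produces the series $\prod_{a\in I,b\in J}\varphi_{ab}$, which converges uniformly on the contour by (b). Therefore
$$\mathcal H_m(\vartheta_1)\mathcal H_n(\vartheta_2)=\xi^{mn}\int_{\Gamma^X}\Psi(X)\,\vartheta_1(u_I/\ell)\,\vartheta_2(u_J/\ell)\prod_{a\in I,\,b\in J}\omega_{ab}(u_a-u_b-h),$$
where the constant $\xi$ comes from the normalization of the $\zeta_{ij}$.

The entire function $t\mapsto\vartheta_k(v+t\boldsymbol\delta)$ has type $0$, so it is constant. The shifts by $h$ inside $\vartheta_1,\vartheta_2$ in Theorem 3 can thus be dropped. Averaging over the $M$ possible splittings $X=I\sqcup J$ gives
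$$\mathcal H_m(\vartheta_1)\mathcal H_n(\vartheta_2)=\frac{\xi^{mn}}{M}\int_{\Gamma^X}\Psi(X)\,S(h).$$
By (1), the product in the opposite order is the same integral with $S(-h)$. Now apply Theorem 3. ∎

### 3.2. The bosons of [FKSW]

Put $\{a\}=x^a-x^{-a}$. For $1\le i\le N$ and $k\ne0$, the oscillators satisfy
$$[\beta^i_k,\beta^j_l]=k\,\delta_{k+l,0}\,\frac{\{(r-1)k\}}{\{rk\}}\,\kappa_{ij}(k), \tag{4}$$
$$\kappa_{ii}=\frac{\{(s-1)k\}}{\{sk\}},\qquad \kappa_{ij}=-\frac{\{k\}}{\{sk\}}\,x^{sk\operatorname{sgn}(i-j)}=\kappa_{ii}-x^{k\operatorname{sgn}(i-j)}\quad(i\ne j).$$

Let $\bar\epsilon_j$ be the weights of the vector representation of $sl_N$. Put $\alpha_j=\bar\epsilon_j-\bar\epsilon_{j+1}$, with indices modulo $N$, and put $\nu=1-1/r$. In terms of the zero modes of [FKSW], write $H_\lambda=\sqrt\nu\,P_\lambda$ and $e^\alpha=e^{\mathrm i\sqrt\nu\,Q_\alpha}$. Then $[H_\lambda,e^\alpha]=\nu(\lambda,\alpha)e^\alpha$.

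On a Fock space the $H_\lambda$ are scalars. We allow them arbitrary values and keep these fixed when other parameters vary. Matrix elements are taken in the basis of monomials in the $\beta^i_{-k}$.

All contractions below follow from (4) and the formula $(y;p)=\exp\bigl(-\sum_{k>0}\frac{y^k}{k(1-p^k)}\bigr)$.

## 4. The nonlocal integrals

### 4.1. Definition

Let $\operatorname{Re}r>0$ and $0<\operatorname{Re}s<N$. In this section $p=x^{2r}$, $\sigma=s/N$ and $d=x^{2\sigma-1}$. Put
$$b^j_k=x^{-2\sigma jk}(\beta^j_k-\beta^{j+1}_k)\quad(j<N),\qquad b^N_k=x^{-2sk}\beta^N_k-\beta^1_k .$$
The screening currents are
$$F_j(z)=e^{\alpha_j}(d^jz)^{H_{\alpha_j}+\nu}\,{:}\exp\sum_{k\neq0}\frac{b^j_k}{k}z^{-k}{:}\qquad(j<N),$$
$$F_N(z)=e^{\alpha_N}(d^Nz)^{H_{\bar\epsilon_N}+\nu/2}\,z^{-H_{\bar\epsilon_1}+\nu/2}\,{:}\exp\sum_{k\ne0}\frac{b^N_k}{k}z^{-k}{:}\,.$$

Take the cyclic quiver $i\to i+1$ on $\mathbb Z/N$, with $\boldsymbol\delta=(1,\dots,1)$ and $\mu_i=H_{\alpha_i}$. Then $C\boldsymbol\delta=B\boldsymbol\delta=0$ and $\mu\cdot\boldsymbol\delta=0$. Put
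$$\zeta_{ii}(u)=[u]_r[-u-1]_r,\qquad \zeta_{i,i+1}(u)=\frac1{[u+1-\sigma]_r},\qquad \zeta_{i+1,i}(u)=\frac1{[u+\sigma]_r}, \tag{5}$$
and $\zeta_{ij}=1$ otherwise. For $N=2$ the entries for $j=i+1$ and $j=i-1$ are multiplied together, here and below.

The operator $\mathcal G_m(\vartheta)$ is $\mathcal H_m(\vartheta)$ with $Y_i=F_i$, $\ell=r$ and $\Gamma$ the unit circle. With $X$ ordered by colour, this is Definition 5.1 of [FKSW]. For other $s$ it is defined by analytic continuation. (A sign in the quasi-periodicity of $\vartheta$ is misprinted in [FKSW]. Our (2) agrees with the example given there and with [JK1].)

### 4.2. Proof of Theorem 1(ii)

We have $\zeta_{ij}(u)=\pm1/\omega_{ij}(u-h)$ for $h=-\frac12$ and $\gamma=\sigma-\frac12$. From (4),
$$[b^i_k,b^j_{-k}]=k\,\frac{\{(r-1)k\}}{\{rk\}}\Bigl((x^k+x^{-k})\delta_{ij}-d^k\delta_{i+1,j}-d^{-k}\delta_{i-1,j}\Bigr).$$
Put $y=z'/z$. Up to constants symmetric in the two colours, the nontrivial contractions are
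$$\begin{gathered}
\varphi_{ii}=z^{2\nu}(1-y)\frac{(x^2y;p)}{(px^{-2}y;p)},\\
\varphi_{i,i+1}=z^{-\nu}\frac{(px^{2\sigma-2}y;p)}{(x^{2\sigma}y;p)},\qquad
\varphi_{i+1,i}=(dz)^{-\nu}\frac{(px^{-2\sigma}y;p)}{(x^{2-2\sigma}y;p)}.
\end{gathered} \tag{6}$$
Write $y=x^{-2u}$ and multiply by (5):
$$\zeta_{ii}(u)\varphi_{ii}(z,z')=\mathrm{const}\cdot x^{2u^2/r}(zz')^{\nu}\,(y;p)(1/y;p)(x^2y;p)(x^2/y;p),$$
$$\zeta_{i,i+1}(u)\varphi_{i,i+1}(z,z')=\zeta_{i+1,i}(-u)\varphi_{i+1,i}(z',z)=\mathrm{const}\cdot\frac{x^{-u^2/r}(zz')^{-\nu/2}d^{\,u/r}}{(x^{2\sigma}y;p)(x^{2-2\sigma}/y;p)}.$$
Since $0<\operatorname{Re}\sigma<1$, these formulas give (a).

They also give the standing assumptions of §3.1. The exponential prefactors and the zero-mode powers in $\Psi(X)$ multiply to a constant times $x^{2\mu\cdot u_X-u_X\cdot Cu_X/r}$. By (2), its product with $\vartheta(u_X/r)$ is single-valued and homogeneous of degree $0$. The total charge is $m\sum_i\alpha_i=0$.

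If $\operatorname{Re}r>1$, the functions (6) have no poles in $|y|\le1$. So (b) holds, and Lemma 4 proves (ii).

For general $\operatorname{Re}r>0$, replace $(x,r)$ by $(x^\varepsilon,r/\varepsilon)$. This leaves $p$, $\tau$ and $\mathcal T_\mu$ unchanged. The matrix elements of the commutator are real analytic in $\varepsilon>0$, since no pole meets the contour. They vanish for $\varepsilon<\operatorname{Re}r$, hence also at $\varepsilon=1$. ∎

*Remark.* The definition in [FKSW] mentions $\operatorname{Re}r\ne0$, although $[u]_r$ is defined only for $\operatorname{Re}r>0$. For $\operatorname{Re}r<0$, the contractions are (6) with $(x,\sigma)$ replaced by $(x^{-1},1-\sigma)$, so the nome is $x^{-2r}$. The corresponding integrals are analytic continuations of the above in $1/r$, at fixed $p$ and $d$. They therefore commute too.

### 4.3. Proof of Theorem 2

Orient the affine Dynkin diagram arbitrarily and take $\gamma=0$, so that $B=0$. Then $C$ is the affine Cartan matrix. Let $\boldsymbol\delta$ be its vector of marks.

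The parameters $q,\beta$ of [JK1] are our $p,1/r$. The screening currents there have the contractions (6) with $\sigma=\frac12$. For this value $\varphi_{i,i+1}=\varphi_{i+1,i}$, and this common function is the contraction for each pair of adjacent nodes. Up to sign, the integrals in [JK1, (1)] are the $\mathcal H_m(\vartheta)$ built in the same way from (5), with $\vartheta\in\mathcal T_\mu$ and $\mu\cdot\boldsymbol\delta=0$.

Here $r>0$, and $x$ may be complex with $|x|<1$. The argument of §4.2 applies word for word. It covers type $D$ as well. ∎

## 5. The local integrals

### 5.1. Definition

In this section $p=x^{2s}$ and $q=x^2$. Put
$$\Lambda_j(z)=x^{-2rH_{\bar\epsilon_j}}\,{:}\exp\sum_{k\ne0}\frac{\{rk\}}k\beta^j_kz^{-k}{:}\,,$$
$$T_t(w)=\sum_{j_1<\dots<j_t}{:}\Lambda_{j_1}(x^{1-t}w)\Lambda_{j_2}(x^{3-t}w)\cdots\Lambda_{j_t}(x^{t-1}w){:}\,,$$
so that $T_t=0$ for $t>N$. The functions called $\Delta$, $f_{1,1}$ and $s$ in [FKSW] are
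$$\Delta(y)=\frac{(1-x^{2r-1}y)(1-x^{1-2r}y)}{(1-xy)(1-y/x)},\qquad 
f(y)=\frac{(py/q;p)(x^{2r}y;p)(x^{2-2r}y;p)}{(1-y)(qy;p)(px^{2r-2}y;p)(px^{-2r}y;p)},$$
$$\chi(y)=\chi_0(y)\chi_0(1/y),\qquad \chi_0(y)=\frac{(y;p)(px^{-2r}y;p)}{(py/q;p)(x^{2-2r}y;p)}.$$

In [FKSW], $\mathcal I_n$ is the constant term of $\prod_{a<b}\chi(z_b/z_a)\,\mathcal O_n$. Here $\mathcal O_n$ is a sum over set partitions of $\{1,\dots,n\}$, with the blocks arranged by increasing size. A block of size $t$ carries the operator $c_tT_t(w)$, where
$$c_t=\left(\frac{(1-x^{2r})(1-x^{2-2r})}{1-x^2}\right)^{t-1}\ \prod_{k=2}^{t-1}\Delta(x^{2k-1})^{t-k}.$$
It also carries a sum of $(t-1)!$ products of delta functions. Each product sets the variables of the block equal to $x^{1-t}w,\dots,x^{t-1}w$ in some order.

The terms are thus counted by permutations, with blocks as cycles. After the delta functions are evaluated, the definition reads
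$$\mathcal I_n=\sum_{\pi\in S_n}K(t_1,\dots,t_l),\qquad t_1\le\dots\le t_l\ \text{ the cycle lengths of }\pi, \tag{7}$$
$$K(t_1,\dots,t_l)=\operatorname{CT}_w\Bigl[\prod_{a<b}\chi(z_b/z_a)\ {\prod_{a<b}}'f(z_b/z_a)\ c_{t_1}T_{t_1}(w_1)\cdots c_{t_l}T_{t_l}(w_l)\Bigr].$$
Here $z_1,\dots,z_n$ lists the blocks in order. The primed product is over pairs in different blocks; it is the product of the functions $g_{t_i,t_j}$ of [FKSW].

When $\operatorname{Re}s$ and $-\operatorname{Re}r$ are large, $\chi$ is holomorphic in a wide annulus about the unit circle. By (8) below, the constant term is then an integral over $|w_1|\gg\dots\gg|w_l|$. For other parameters, $\mathcal I_n$ is understood by analytic continuation.

### 5.2. A commuting family

By (4), with $y=z'/z$,
$$\Lambda_i(z)\Lambda_j(z')=\frac{\Delta_{ij}(y)}{f(y)}\,{:}\Lambda_i(z)\Lambda_j(z'){:}\,,\qquad 
\Delta_{ij}(y)=\begin{cases}\Delta(y/x)&i<j,\\ 1&i=j,\\ \Delta(xy)&i>j.\end{cases} \tag{8}$$
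Since $\Delta(y)=\Delta(1/y)$, we have $\Delta_{ij}(y)=\Delta_{ji}(1/y)$.

Fix $0<\rho<q^{\max(m,n)}$. Let $\Gamma$ be the union of the circles $\Gamma_j=\{|z|=\rho^j\}$, $1\le j\le N$. Set $Y(z)=\Lambda_j(z)$ near $\Gamma_j$, and define
$$\mathcal J_n=\int_{\Gamma^n}\prod_{a<b}(\chi f)(z_b/z_a)\ Y(z_1)\cdots Y(z_n).$$
The product formulas give
$$(\chi f)(x^{-2u})=\mathrm{const}\cdot\frac{[u]_s[r-u]_s}{[1-u]_s[u+1-r]_s}.$$
So $\mathcal J_n=\mathcal H_n(1)$ for the quiver with one vertex and one loop, with $\ell=s$, $h=r/2$ and $\gamma=1-r/2$. Here $C=B=0$ and $\mu=0$.

We check the hypotheses of Lemma 4 in the connected parameter domain
$$\operatorname{Re}r<1,\qquad |p|<q\rho^{N-1}. \tag{9}$$
On $\Gamma_i\times\Gamma_j$ we have $|y|=\rho^{j-i}$.

(a) The pair factor $\chi(y)\Delta_{ij}(y)$ is symmetric. For $i=j$ it is regular on $|y|=1$. For $i<j$ it is regular on $|p|/q<|y|<q$, because $\Delta(y/x)$ cancels the pole of $\chi$ at $y=x^{2-2r}$.

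(b) Suppose also that $\operatorname{Re}r>0$. Then $\Delta_{ij}/f$ is regular on $|y|\le1$ for $i=j$, on $|y|<q$ for $i<j$, and on $|y|<q/|p|$ for $i>j$. In the last case the numerator of $\Delta(xy)$ cancels the poles of $1/f$ at $x^{-2r}$ and $x^{2r-2}$, and its denominator is cancelled by zeros of $1/f$.

Thus $[\mathcal J_m,\mathcal J_n]=0$ when $0<\operatorname{Re}r<1$. By (a), the $\mathcal J_n$ are holomorphic in the domain (9), so they commute throughout it. Theorem 1(i) now follows from the next lemma by analytic continuation.

### 5.3. Comparison with the original definition

**Lemma 5.** *If $\operatorname{Re}s$ and $-\operatorname{Re}r$ are large, then $\mathcal J_n=\mathcal I_n$.*

**Proof.** Fix radii $R_1\gg\dots\gg R_n\gg1$. All contours below lie in a fixed annulus, so we may assume that no pole of $\chi$ is ever met. Call $j$ the *label* of a variable attached to $\Lambda_j$. For labels $\mathbf j=(j_1,\dots,j_n)$, the integrand of $\mathcal J_n$ is
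$$\Phi_{\mathbf j}=\prod_{a<b}(\chi\Delta_{j_aj_b})(z_b/z_a)\ {:}\!\prod_a\Lambda_{j_a}(z_a){:}\,.$$
Each pair factor vanishes at $z_a=z_b$, because $\chi$ has a double zero at $1$. The only poles are simple poles at $z_b=qz_a$, for the pairs with $j_a<j_b$. The sum $\Phi=\sum_{\mathbf j}\Phi_{\mathbf j}$ is symmetric in $z_1,\dots,z_n$.

A *string* is a sequence of variables specialized to $z,qz,\dots,q^{t-1}z$. Its *head* is $z$. For disjoint strings $Z_1,\dots,Z_l$, define $\Phi_{\mathbf j}[Z_1,\dots,Z_l]$ by multiplying $\Phi_{\mathbf j}$ by $1-z_b/(qz_a)$ for each consecutive pair $z_a,z_b$ in a string, and then specializing.

The result vanishes unless the labels increase along each string. If they do, the factors $\Delta_{j_aj_b}$ inside a string of length $t$ give exactly $c_t$. So by (8),
$$K(t_1,\dots,t_l)=\int\Phi[Z_1,\dots,Z_l], \tag{10}$$
where $Z_i$ has length $t_i$ and its head runs over the circle of radius $R_i$.

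*Step 1: move the contours outward.* Fix the labels. Suppose a string of length $t$ has head $z\in\Gamma_j$, of label $j$. Move $z$ outward, and consider a variable $z'\in\Gamma_{j'}$ that is not yet in a string.

* If $j'>j$, all poles involving $z'$ have $|z|\le q^{-t}\rho^{j+1}<\rho^j$. None is crossed.
* If $j'\le j$, the possible poles are at $q^kz=qz'$, $0\le k<t$. For $k\ge1$ the pole is cancelled by the zero at $q^{k-1}z=z'$. The pole at $z=qz'$ occurs only if $j'<j$, and it is crossed.

Crossing $z=qz'$ adds, with coefficient $+1$, the integral in which $z'$ has joined the string as its new head. For $j'\ge j$ that term is zero, so we may include it for every $z'$.

Start with the string $(z_1)$ and move its head to radius $R_1$. In each residue term, move the new head to radius $R_1$ in the same way. When a head has arrived, start a new string with the unused variable of least index and move it to radius $R_2$. Continue in this way. The earlier strings are too far away to contribute poles.

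The final terms are sequences of strings, each ending in the least index not used by the earlier strings. These are precisely the permutations in cycle notation. Summing over the labels and using (10), we obtain (7) for $\mathcal J_n$, except that the cycles are ordered by their least elements.

*Step 2: $K$ is symmetric in its arguments.* The symmetric function $\Phi$ vanishes on $z_a=z_b$, so it vanishes there to second order. Hence $\Phi$ is a holomorphic function times
$$\prod_{a\ne b}\frac{z_b-z_a}{z_b-qz_a}.$$
Take strings $Z,Z'$ with heads $z,z'$ and lengths $t,t'$. Their mutual factors in this product telescope to
$$\mathrm{const}\cdot\frac{(z'-z)(q^{t'}z'-q^tz)}{(z'-q^tz)(q^{t'}z'-z)}.$$

Interchanging the radii of two adjacent strings in (10) therefore crosses only two simple poles. At these poles the strings join to form $ZZ'$ or $Z'Z$. The residues with respect to $dz'/z'$ are $-\Phi[\dots,ZZ',\dots]$ and $+\Phi[\dots,Z'Z,\dots]$. By the symmetry of $\Phi$, the two brackets are the same function of the head of the joined string. Their integrals cancel, so $K$ is symmetric and $\mathcal J_n=\mathcal I_n$. ∎

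This completes the proof of Theorem 1.
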